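# Level crossings in the hyperfine structure of the hydroxyl free radical (OH) in tilted electric and magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sixteen hyperfine levels of ground-state OH in static electric and magnetic fields at a general angle $\theta$. Earlier calculations found only level repulsions when the fields are neither parallel nor perpendicular. We prove that this picture is exact for the standard Hamiltonian without nuclear spin, and that it fails once the proton spin is included. For the sixteen-state Hamiltonian with the measured constants, two levels cross exactly at nonzero fields for every $0^\circ<\theta\le45^\circ$. The crossing has $630\,{\rm G}<B<663\,{\rm G}$ and $E\cos\theta<410$ V/cm. It arises from destructive interference at a level repulsion previously known only numerically. We derive the gap of this repulsion at any tilt to leading order in the hyperfine coupling, and find that it closes at $E\cos\theta\simeq0.22$ kV/cm. To the same order, we obtain a second branch of crossings at stronger fields in closed form.

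## 1. Introduction

The OH radical has a long history in microwave spectroscopy [1] and radio astronomy [2], and its four ground-state lines have been measured to 15 Hz or better [3, 4]. Since it carries both an electric and a magnetic dipole moment, it is often manipulated with the two fields together. Its level crossings then have practical consequences. They are used to transfer trapped molecules between states [5], and narrow gaps cause spin-flip loss [6].

The most complete study of these crossings that we know is by Maeda, Wall and Carr [7]. They diagonalized a 96-state Hamiltonian with hyperfine structure at $E=500$ V/cm and $\theta=0^\circ$, $45^\circ$ and $90^\circ$. At $45^\circ$ every crossing they examined became a repulsion, and several repulsions required the hyperfine interaction. Analytic work on tilted fields has omitted the nuclear spin. Bhattacharya, Howard and Kleinert solved the resulting eight-state problem [8], and Cawley *et al* studied its discriminant [9]. Gärttner *et al* included higher rotational levels, again without nuclear spin, and found that tilting the fields makes the crossings avoided [10].

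The absence of symmetry does not settle the question, however. For a real Hamiltonian a degeneracy requires two conditions [11], so a scan of $B$ at fixed $E$ and $\theta$ will generally miss it. Such isolated degeneracies are well known in molecular magnets [12]. Here we show that they occur in OH at the field strengths used in trapping experiments.

Section 2 introduces the Hamiltonian. In section 3 we exclude crossings in tilted fields when the nuclear spin is absent. Section 4 restores the nuclear spin, derives the gap, proves that it closes, and compares the results with earlier work. Section 5 concludes. Appendix A derives a secular polynomial, and Appendix B contains the bounds used in the proof. No numerical diagonalization is used.

## 2. Overview of the ground state of OH

The lowest level of $X^2\Pi_{3/2}$ has $J=3/2$, nuclear spin $I=1/2$, and two parity components $f$ and $e$. We write its states as $|\tau,m,\uparrow\rangle$ and $|\tau,m,\downarrow\rangle$. Here $m=M_J$, and the Pauli matrix $\tau_z$ equals $+1$ for $f$ and $-1$ for $e$. With $\mathbf B$ along $Z$ and $\mathbf E$ in the $XZ$-plane, parity and the Wigner–Eckart theorem give

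$$
H=\delta\,\tau_z+(1+\rho\tau_z)\,bJ_Z+\tau_x\,(pJ_Z+tJ_X)+A_\tau\,\mathbf I\cdot\mathbf J-\gamma bI_Z ,\tag{1}
$$

where

$$
b=g\mu_BB,\qquad d=\mu_{\rm eff}E,\qquad p=d\cos\theta,\qquad t=d\sin\theta .
$$

The sign of the Stark term has been absorbed in the phase of the $e$ states. We call the fields *tilted* when $b,d>0$ and $0^\circ<\theta<90^\circ$.

The measured lines $f_1=1665.401803$, $f_2=1667.358996$ and $f_3=1612.230825$ MHz [3, 4] fix the zero-field constants:

$$
\delta=\frac{3f_1+5f_2}{16}=833.3125\ {\rm MHz},
$$

$$
A_f=\frac{f_2-f_3}{2}=27.5641\ {\rm MHz},\qquad A_e=\frac{f_1-f_3}{2}=26.5855\ {\rm MHz}.
$$

The moments must include the admixture of $^2\Pi_{1/2}$, which causes the reduction of the crossing fields reported in [7]. The constants of [7] give a mixing angle $\xi$ with $\tan2\xi=0.3652$. With the dipole moment $\mu=1.6552$ D and the $g$-factors listed there,

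$$
\mu_{\rm eff}=\tfrac4{15}\left(\tfrac32-\sin^2\xi\right)\mu=0.32656\ {\rm MHz/(V/cm)},
$$

$$
g\simeq\tfrac4{15}\left[\tfrac32\left(g_L'+\tfrac12g_S\right)\cos^2\xi+\tfrac{\sqrt3}2(g_S+g_\ell)\sin2\xi\right].
$$

Adding the rotational contribution of $2\times10^{-4}$ gives $g=0.9355$. The proton $g$-factor gives $\gamma=5.5857\mu_N/g\mu_B$. The $g$-factors of $e$ and $f$ differ by $1.267\times10^{-3}$ [4], which fixes $|\rho|$.

From now on we set $\delta=1$. Then $b=1$ corresponds to 636.4 G, $d=1$ corresponds to 2552 V/cm, and

$$
A_f=0.033078,\qquad A_e=0.031903,\qquad\gamma=0.003252,\qquad|\rho|\le7\times10^{-4}.\tag{2}
$$

We also define $A=(A_f+A_e)/2$ and $\kappa=\gamma/A=0.1001$.

Equation (1) omits the Stark, Zeeman and hyperfine couplings to other rotational levels, which lie about $3000\,\delta$ or more above the ground state. Our proofs concern (1).

## 3. Spectrum of OH without nuclear spin

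Dropping the nuclear spin and $\rho$ gives the eight-state Hamiltonian of [5, 8, 9],

$$
K=\tau_z+\mathbf b\cdot\mathbf J+\tau_x\,\mathbf d\cdot\mathbf J .\tag{3}
$$

### 3.1. Absence of crossings in tilted fields

*All eight eigenvalues of $K$ are simple in tilted fields of any strength.*

To prove this we use the combined fields $\mathbf x=\mathbf b+\mathbf d$ and $\mathbf y=\mathbf b-\mathbf d$ of Bohn and Quéméner [13]. Let $X=\mathbf x\cdot\mathbf J$ and $Y=\mathbf y\cdot\mathbf J$. In the eigenbasis of $\tau_x$, the eigenvalue equation reads

$$
(\lambda-X)\psi_+=\psi_-,\qquad(\lambda-Y)\psi_-=\psi_+ .
$$

The multiplicity of $\lambda$ is therefore the dimension of the kernel of $W-1$, where $W=(\lambda-Y)(\lambda-X)$.

Quantize along $\mathbf x$. Then $\lambda-X$ is diagonal with entries $\lambda-mx$, of which at most one vanishes. Since $\mathbf x\times\mathbf y\ne0$, the matrix $\lambda-Y$ is tridiagonal and all its entries next to the diagonal are nonzero.

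Suppose that $|\lambda|\ne x/2$. Then only an end column of $W$ can vanish. Hence either the superdiagonal or the subdiagonal of $W-1$ has no zero entry, and its rank is at least three.

A degeneracy thus requires $|\lambda|=x/2$. Exchanging $X$ and $Y$ shows that it also requires $|\lambda|=y/2$. But $x=y$ means $\mathbf b\cdot\mathbf d=0$, which completes the proof. The argument is analogous to the confinement of crossings to baselines in the Rabi model [14].

### 3.2. The secular polynomial

The secular polynomial of $K$ was found in [8]. We shall need it in the following compact form, derived in Appendix A. With

$$
L=\lambda^2,\qquad u=L-1,\qquad s=b^2,\qquad c=b^2-d^2,\qquad w=|\mathbf b\times\mathbf d|^2,
$$

we have

$$
P\equiv\det(\lambda-K)=UV+36wT,\tag{4}
$$

where

$$
U=\left(u+\tfrac94c\right)^2-9sL+\tfrac{81}4w,\qquad V=\left(u+\tfrac14c\right)^2-sL+\tfrac14w,\qquad T=\tfrac16(4u+3c).
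$$

## 4. Hyperfine structure of OH in tilted electric and magnetic fields

### 4.1. The effective Hamiltonian near 640 G

Near $b=1$ and $\lambda=1/2$, four states are close in energy:

$$
\alpha=|f,-\tfrac12,\downarrow\rangle,\qquad\bar\alpha=|f,-\tfrac12,\uparrow\rangle,\qquad\beta=|e,\tfrac32,\uparrow\rangle,\qquad\bar\beta=|e,\tfrac32,\downarrow\rangle .
$$

They form the crossing labeled $X_{-1/2}$ in [7]. The states $\alpha$ and $\beta$ are the upper members of their doublets. They meet at the uppermost repulsion in figure 10(e) of the arXiv version of [7].

We eliminate the other twelve states exactly, by partitioning [15]. If $\Pi$ projects on the four states and $Q=1-\Pi$, the result is

$$
S(\lambda)=\Pi H\Pi+\Pi HQ\,(\lambda-QHQ)^{-1}QH\Pi .\tag{5}
$$

Next we eliminate $\bar\alpha$ and $\bar\beta$. Put

$$
\Delta_\alpha=\lambda-S_{\bar\alpha\bar\alpha},\qquad\Delta_\beta=\lambda-S_{\bar\beta\bar\beta},\qquad v=S_{\bar\beta\bar\alpha}.
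$$

The remaining $2\times2$ matrix is $S_{ij}+R_{ij}$ with $i,j\in\{\alpha,\beta\}$, where

$$
R_{ij}=\frac{\Delta_\beta S_{i\bar\alpha}S_{\bar\alpha j}+\Delta_\alpha S_{i\bar\beta}S_{\bar\beta j}+v\,(S_{i\bar\alpha}S_{\bar\beta j}+S_{i\bar\beta}S_{\bar\alpha j})}{\Delta_\alpha\Delta_\beta-v^2}.\tag{6}
$$

Only the term $tJ_X$ changes $M_F=M_J+M_I$, and $\alpha$ and $\beta$ differ by three units of $M_F$. Their coupling therefore contains a factor $t^3$. For $t>0$, provided the eliminated blocks are invertible, $\lambda$ is a double eigenvalue of $H$ exactly when

$$
\lambda=S_{\alpha\alpha}+R_{\alpha\alpha}=S_{\beta\beta}+R_{\beta\beta},\qquad \mathcal F\equiv\frac{S_{\beta\alpha}+R_{\beta\alpha}}{t^3}=0 .\tag{7}
$$

### 4.2. The gap at an arbitrary angle

We first solve (7) for small $A$, at fixed tilt $\theta$ and fixed $\kappa$, with $d^2=O(A)$. We count $A_f-A_e$ and $\rho$ as $O(A^2)$, in agreement with (2).

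In the path sums (B.2), the energy denominators then tend to $(n_1,\dots,n_6)=(2,1,1,2,1,3)$. Up to factors $1+O(A)$,

$$
\begin{gathered}
S_{\beta\alpha}=-\tfrac{\sqrt3}4At^3,\qquad S_{\beta\bar\alpha}=S_{\bar\beta\alpha}=-\tfrac{\sqrt3}2t^2p,\\
S_{\bar\alpha\alpha}=-\tfrac98Atp,\qquad S_{\beta\bar\beta}=-\tfrac38Atp .
\end{gathered}\tag{8}
$$

The two leading contributions to $v$ cancel, so $v=O(A^2t)$.

The Stark shifts of $\alpha$ and $\beta$ are $\frac18p^2+\frac54t^2$ and $-\frac98p^2-\frac34t^2$. The two diagonal conditions in (7) therefore give

$$
b=1-\tfrac14A+\tfrac12\gamma+\tfrac58p^2+t^2+O(A^2).\tag{9}
$$

At this field $\Delta_\alpha=A(\frac12+\kappa)$ and $\Delta_\beta=A(\frac32-\kappa)$ to leading order. Inserting (8) into (6), we find

$$
\mathcal F=\frac{\sqrt3}4\left(\Gamma p^2-A\right)+O(A^2),\qquad\Gamma=\frac9{2+4\kappa}+\frac3{6-4\kappa}=4.285 .\tag{10}
$$

Restoring $\delta$, the leading-order gap of the repulsion is

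$$
G=\frac{\sqrt3}2\,\frac{d^3\sin^3\theta}{\delta^4}\,\left|\Gamma d^2\cos^2\theta-A\delta\right| .\tag{11}
$$

The two terms describe two ways of flipping the proton spin. In the term $A\delta$, the flip occurs in a distant intermediate state. In the other term, the electric field tilts $\langle\mathbf J\rangle$ differently in the two doublets. Their nuclear quantization axes then differ, and the spin-conserving coupling connects $\alpha$ to $\beta$.

The two amplitudes have opposite signs, and they cancel at

$$
E\cos\theta=\frac1{\mu_{\rm eff}}\sqrt{\frac{A\delta}\Gamma}\;\bigl[1+O(A/\delta)\bigr]\simeq0.22\ {\rm kV/cm}.\tag{12}
$$

At $45^\circ$, equations (9) and (12) give $E\simeq0.31$ kV/cm and $B\simeq640$ G.

For sufficiently small $A$, the higher orders only move this zero. To see this, set $\delta=1$ again and use the variables $(\lambda-\frac12)/A$, $(b-1)/A$ and $p^2/A$. After division by $A$, the three equations (7) are smooth near the solution. At $A=0$ they are linear with nonzero determinant. The implicit function theorem then gives an exact degeneracy at any fixed tilt. It is conical, since the levels separate linearly in every direction of the $(B,E)$-plane.

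### 4.3. Exact crossings for the measured constants

The preceding argument does not say how small $A$ must be. We now prove the following statement without truncating any expansion.

*For the constants (2) and every angle $0^\circ<\theta\le45^\circ$, the fifth and sixth highest eigenvalues of $H$ coincide at some fields with*

$$
630\ {\rm G}<B<663\ {\rm G},\qquad0<E\cos\theta<410\ {\rm V/cm}.\tag{13}
$$

Fix $\theta$, so that $t=p\tan\theta\le p$. We replace $(\lambda,b)$ by the equivalent variables

$$
\sigma_1=\lambda-H_{\alpha\alpha},\qquad\sigma_2=H_{\beta\beta}-\lambda .
$$

We also introduce two auxiliary variables $r_1,r_2$, and evaluate (6) with

$$
\Delta_\alpha=S_{\alpha\alpha}-S_{\bar\alpha\bar\alpha}+r_1,\qquad\Delta_\beta=S_{\beta\beta}-S_{\bar\beta\bar\beta}+r_2 .\tag{14}
$$

Consider the box

$$
\begin{gathered}
-0.002\le\sigma_1\le0.041,\qquad-0.004\le\sigma_2\le0.052,\\
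0\le r_1\le0.0005,\qquad0\le r_2\le0.001,\qquad0\le p\le0.16 .
\end{gathered}\tag{15}
$$

Appendix B shows that throughout this box $\lambda-QHQ$ is invertible with four negative eigenvalues, that $0.990<b<1.041$, and that

$$
\begin{aligned}
-S_{\beta\alpha}/t^3&\in[0.0077,\,0.0176],&\quad-S_{\beta\bar\alpha}/t^2p,\ -S_{\bar\beta\alpha}/t^2p&\in[0.74,\,0.99],\\
-S_{\bar\alpha\alpha}/tp&\in[0.0286,\,0.0412],&-S_{\beta\bar\beta}/tp&\in[0.0055,\,0.0155],\\
S_{\alpha\alpha}-H_{\alpha\alpha}&\in[-0.0011,\,0.0375],&H_{\beta\beta}-S_{\beta\beta}&\in[-0.0012,\,0.0501],\\
\Delta_\alpha&\in[0.019,\,0.0248],&\Delta_\beta&\in[0.041,\,0.0483],\\
|v|&\le0.006\,t .
\end{aligned}\tag{16}
$$

It follows that $\Delta_\alpha\Delta_\beta-v^2>7.7\times10^{-4}$, so the second eliminated block is positive definite. Substituting (16) into (6) gives

$$
0\le R_{\alpha\alpha}<0.0005,\qquad0\le R_{\beta\beta}<0.001 .\tag{17}
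$$

The function $\mathcal F$ is continuous on the box, including $p=0$, because the series for its numerator is divisible by $t^3$. On the face $p=0$ the contribution of $R_{\beta\alpha}$ vanishes, so $\mathcal F\le-0.0077$. On the face $p=0.16$,

$$
\begin{aligned}
\mathcal F\ge{}&-0.0176+0.16^2\left[\frac{0.74\times0.0286}{0.0248}+\frac{0.74\times0.0055}{0.0483}\right]\\
&-0.16^2\,\frac{0.006\,(0.99^2\times0.16^2+0.0412\times0.0155)}{7.7\times10^{-4}}\;>\;0.001 .
\end{aligned}\tag{18}
$$

Now define a continuous map by

$$
\begin{gathered}
\sigma_1\mapsto S_{\alpha\alpha}-H_{\alpha\alpha}+r_1,\qquad\sigma_2\mapsto H_{\beta\beta}-S_{\beta\beta}-r_2,\\
r_1\mapsto R_{\alpha\alpha},\qquad r_2\mapsto R_{\beta\beta},\qquad p\mapsto\min\{0.16,\max\{0,p-\mathcal F\}\}.
\end{gathered}
$$

By (16) and (17), it sends the box into itself. Brouwer's theorem gives a fixed point. The signs of $\mathcal F$ exclude $p=0$ and $p=0.16$, so $\mathcal F=0$ at that point.

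The other four fixed-point equations give $\lambda=S_{\alpha\alpha}+R_{\alpha\alpha}=S_{\beta\beta}+R_{\beta\beta}$. They also make (14) agree with the original definitions of $\Delta_\alpha$ and $\Delta_\beta$. Thus (7) holds, and $\lambda$ is a double eigenvalue.

Finally, the eliminated blocks of $\lambda-H$ have four negative eigenvalues in total. By Sylvester's law of inertia, exactly four levels lie above $\lambda$. Converting the bounds on $b$ and $p$ to laboratory units gives (13).

### 4.4. Crossings in stronger fields

Where an eigenvalue $\lambda$ of $K$ is separated from the others by much more than $A$, first-order perturbation theory applies. By the Hellmann–Feynman theorem, $\langle\mathbf J\rangle=\nabla_{\mathbf b}\lambda$. The level therefore splits into

$$
\lambda\pm\tfrac12|\mathbf h|,\qquad\mathbf h=A\,(\nabla_{\mathbf b}\lambda-\kappa\mathbf b).\tag{19}
$$

A crossing requires $\mathbf h=0$. This is a vector form of the cancellation between hyperfine and nuclear Zeeman fields known in spin resonance [16]. We now find all its solutions in tilted fields.

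Regard $\lambda$ as a function of $s$, $w$ and $d^2$. In tilted fields $\nabla_{\mathbf b}s$ and $\nabla_{\mathbf b}w$ are independent, so $\mathbf h=0$ means

$$
\partial_w\lambda=0,\qquad2\,\partial_s\lambda=\kappa .
$$

Since $\lambda$ is a simple root of (4), the first condition is equivalent to

$$
UV+36wT=0,\qquad U+81V+144T=0 .\tag{20}
$$

The definitions of $U$ and $V$ also give the identity

$$
U-9V=3T(3c-4u)+18w .\tag{21}
$$

If $T=0$, then (20) gives $U=V=0$, and (21) gives $w=0$, which is excluded. We may therefore define a real parameter $q$ by $V=-\frac43qT$. Then (20) gives $U=36(3q-4)T$ and $w=\frac43q(3q-4)T$.

With $\nu=(q-1)(q-2)$, equation (21) becomes $4u-3c=24\nu$. Solving for $u$ and $c$, and obtaining $s$ from the definition of $V$, we find

$$
\begin{gathered}
\lambda^2=1+3\nu+\tfrac34T,\qquad b^2\lambda^2=(T+2\nu)^2+q^2T,\\
d^2=b^2-T+4\nu,\qquad\sin^2\theta=\frac{4q(3q-4)T}{3b^2d^2}.
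\end{gathered}\tag{22}
$$

On this surface, differentiation of (4) gives $\partial_sP=-6TN$ and $\partial_LP=6TD$, where

$$
\begin{aligned}
N&=6(q-1)T+4(2q-3)(3q^2-12q+10),\\
D&=\tfrac83\left[(13q-18)T+4(7q-9)\nu+2q(3q-4)-3(2q-3)b^2\right].
\end{aligned}
$$

The second condition is then

$$
N=\kappa\lambda D .\tag{23}
$$

Equations (22) and (23), restricted to physical values of $b$, $d$ and $\theta$, give all zeros of $\mathbf h$ in tilted fields. Table 1 lists several with $\lambda>0$.

**Table 1.** Leading-order positions of crossings in stronger fields, for $\kappa=0.1001$.

| $q$ | $T$ | $\theta$ | $B$ (kG) | $E$ (kV/cm) |
|---|---|---|---|---|
| 1.8 | 1.149 | 68° | 1.14 | 3.0 |
| 2 | 2.012 | 63° | 1.40 | 4.3 |
| 2.5 | 5.59 | 53° | 2.15 | 7.6 |
| 2.65 | 19.4 | 45° | 3.60 | 10.5 |
| 2 | 39.1 | 28° | 4.75 | 10.4 |
| 1.5 | 74.5 | 10° | 6.38 | 12.8 |

At each entry $\partial_LP>0$, so $L$ is the largest or third largest root of the quartic $P$. The largest root is at least $\frac94(b^2+d^2)$ by the variational principle, and every entry lies below this value. Hence these points belong to the third level of $K$, and again to the fifth and sixth levels of $H$.

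These zeros are stable under small corrections. The component of $\mathbf h$ transverse to $\mathbf B$ changes sign across the surface (22), because $\partial_w^2P=81/8\ne0$. The longitudinal component changes sign along that surface at each tabulated root.

We estimate the terms omitted from (19) at 1–2 MHz, compared with about 15 MHz for the two fields that cancel at $45^\circ$. Table 1 is therefore approximate and, unlike (13), carries no rigorous error bound.

### 4.5. Comparison with previous work

Cawley *et al* [9] reduced the crossings of $K$ to the roots of its discriminant, which has a factor of degree sixteen that they could solve only in special configurations. Section 3.1 shows that the discriminant never vanishes in tilted fields. For the eight-state Hamiltonian, this proves the behavior seen numerically in [10]. It also shows that the crossings found here are caused by the nuclear spin.

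Equation (11) gives the dependence on $E$ and $\theta$ of a repulsion that Maeda *et al* [7] computed at one electric field. For their values, 500 V/cm and $45^\circ$, it gives a gap of about 0.1 MHz, consistent with their finding a repulsion. At the same angle it predicts that the gap closes near 0.31 kV/cm and stays below about 3 kHz at all weaker fields. This is the sub-microkelvin scale that motivated their study.

We note that the arXiv version of [7] uses $g_N=2.792847$, which is the proton moment in nuclear magnetons and half of its $g$-factor. That value would change $\Gamma$ to 4.61 and lower (12) by 4 percent.

The rotational couplings kept in [7] and omitted from (1) obey the same selection rules for parity and $M_F$. They also leave the Hamiltonian real, because time reversal combined with reflection in the $XZ$-plane remains a symmetry. They therefore add no further condition to (7). We estimate their relative effect on (8) to be of order $10^{-3}$, the ratio of the $\Lambda$-doubling to the rotational spacing. This estimate is not part of the proof in section 4.3.

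Wallis, Gardiner and Hutson [17] proposed conical intersections of polar molecules at points where the electric field vanishes and parity is restored. At the crossings found here, both fields are nonzero, and neither parity nor $M_F$ is conserved.

## 5. Conclusions

We have shown that the proton spin changes the crossing structure of ground-state OH qualitatively. Without it, tilted fields lift every degeneracy. With it, the sixteen-state Hamiltonian has an exact crossing near 640 G at every tilt up to $45^\circ$, within the bounds (13). To leading order in the hyperfine coupling, we obtained the gap and its zero at any tilt, as well as a second branch of crossings at stronger fields.

We have not determined whether the two branches join at large angles, and we have not changed the zero-field accuracy of [7]. Equation (11) could be tested by sweeping $B$ through the crossing at several electric fields. The adiabatic transfer from $|f,-\frac12,\downarrow\rangle$ to $|e,\frac32,\uparrow\rangle$ should be suppressed near the field (12) and reappear on either side.

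## Appendix A. Derivation of the secular polynomial

With $W$ as in section 3.1,

$$
P=\det(W-1)=1-{\rm tr}\,W+\tfrac12\left[({\rm tr}\,W)^2-{\rm tr}\,W^2\right]-{\rm tr\,adj}\,W+\det W .
$$

At $w=0$, the matrix $K$ splits into $2\times2$ blocks with eigenvalues $mb\pm\sqrt{1+m^2d^2}$, which proves (4) there. It remains to compare the dependence on $w$ at fixed $b$ and $d$. Under this variation $\mathbf x\cdot\mathbf y=c$ and $x^2+y^2$ are fixed, while $x^2y^2=c^2+4w$.

The Cayley–Hamilton theorem gives

$$
{\rm adj}(\lambda-X)=\lambda^3+\lambda^2X+\lambda\left(X^2-\tfrac52x^2\right)+X^3-\tfrac52x^2X .
$$

For spin $3/2$, the only traces in $P$ that depend on $w$ are

$$
{\rm tr}\,XYXY=\tfrac{41}4c^2+7w,\qquad{\rm tr}\left[(X^2-\tfrac52x^2)(Y^2-\tfrac52y^2)\right]=\tfrac{41}4c^2+17w,
$$

$$
{\rm tr}\left[(X^3-\tfrac52x^2X)(Y^3-\tfrac52y^2Y)\right]=\tfrac{45}{16}c^3-\tfrac{27}4cw .
$$

The $w$-dependent part of $P-\det W$ is thus $(-\frac72-17L+\frac{27}4c)w$. Moreover,

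$$
\det W=\prod_{m=1/2,\,3/2}\left[(L+m^2c)^2-4m^2sL+4m^4w\right],
$$

so the $w$-dependent part of $UV-\det W$ is $(\frac{41}2-41L-\frac{45}4c)w$. The difference is $(24L-24+18c)w=36wT$, which proves (4).

## Appendix B. Matrix elements of the effective Hamiltonian and their bounds

**(1) Couplings.** We label the eliminated states with spin down by $k=1,\dots,6$, in the order

$$
(f,\tfrac32),\quad(e,\tfrac12),\quad(f,\tfrac12),\quad(e,-\tfrac12),\quad(f,-\tfrac32),\quad(e,-\tfrac32).
$$

A prime denotes spin up. With $\ell=\sqrt3/2$, the off-diagonal elements of $H$ are as follows.

- The links 1–2, 2–3, 3–4, 4–5, 5–6 equal $\ell t$, $p/2$, $t$, $\ell t$, $-3p/2$. The primed chain is identical.
- The links 1–3′, 2–4′, 4–6′ equal $\ell A_f$, $A_e$, $\ell A_e$.
- $\alpha$ couples to 2, 4, 6, 5′ with $t$, $-p/2$, $\ell t$, $\ell A_f$.
- $\bar\alpha$ couples to 2′, 4′, 6′, 3 with $t$, $-p/2$, $\ell t$, $A_f$.
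- $\beta$ couples to 1′, 3′ with $3p/2$, $\ell t$.
- $\bar\beta$ couples to 1, 3, 2′ with $3p/2$, $\ell t$, $\ell A_e$.

**(2) Denominators.** The diagonal elements of $H$ are $\tau+(1+\rho\tau)mb\pm\frac12(A_\tau m-\gamma b)$, with the upper sign for spin up. Hence

$$
b=\frac{2+\frac14A_f-\frac34A_e+\sigma_1+\sigma_2}{2-\gamma-\rho},\qquad\lambda=1+\tfrac14A_f-\tfrac12(1+\rho-\gamma)b+\sigma_1 .\tag{B.1}
$$

Let $n_k=|\lambda-H_{kk}|$. The difference $\lambda-H_{kk}$ is negative for $k=1,3,1',3'$ and positive otherwise. It is affine in $\sigma_1$ and $\sigma_2$, so its extremes occur at the corners of (15). This gives the intervals $[n_k^-,n_k^+]$ in table B1, and $0.990<b<1.041$.

**Table B1.** Ranges of the denominators, and bounding vectors $z^j$ in units of $10^{-3}$.

| $k$ | $n_k^-$ | $n_k^+$ | $z^\alpha$ | $z^{\bar\alpha}$ | $z^\beta$ | $z^{\bar\beta}$ |
|---|---|---|---|---|---|---|
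| 1 | 1.94 | 2.01 | 11.9 | 0.63 | 2.26 | 126.0 |
| 2 | 0.99 | 1.05 | 165.2 | 4.37 | 0.71 | 29.9 |
| 3 | 0.95 | 1.01 | 21.3 | 35.8 | 0.07 | 150.5 |
| 4 | 1.99 | 2.05 | 43.3 | 3.58 | 0.01 | 12.3 |
| 5 | 0.97 | 1.07 | 18.2 | 0.53 | 0.01 | 1.80 |
| 6 | 2.97 | 3.07 | 48.2 | 0.05 | 0.01 | 0.15 |
| 1′ | 1.99 | 2.06 | 0.01 | 11.7 | 122.7 | 2.03 |
| 2′ | 0.98 | 1.04 | 0.10 | 166.7 | 29.6 | 29.1 |
| 3′ | 0.96 | 1.02 | 1.16 | 21.1 | 148.9 | 6.36 |
| 4′ | 2.01 | 2.07 | 4.75 | 42.8 | 12.0 | 1.00 |
| 5′ | 1.02 | 1.12 | 29.4 | 17.0 | 1.67 | 0.17 |
| 6′ | 3.02 | 3.12 | 2.74 | 47.3 | 0.14 | 0.13 |

**(3) Shortest paths.** Expanding the inverse in (5) about its diagonal writes $S_{ij}-H_{ij}$ as a sum over paths through the eliminated states. The shortest paths give

$$
\begin{aligned}
S^{(0)}_{\beta\alpha}&=-\frac{\ell t^3}{n_{3'}}\left[\frac{3A_f}{4n_{5'}n_{4'}}+\frac{A_e}{n_2n_{4'}}-\frac{3A_f}{4n_2n_1}\right],\\
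S^{(0)}_{\bar\beta\alpha}&=-\frac{\ell t^2p}2\left[\frac1{n_2n_3}+\frac3{n_2n_1}-\frac1{n_4n_3}\right],\\
S^{(0)}_{\bar\alpha\alpha}&=-\frac{tp}8\left[A_f\left(\frac3{n_{5'}n_{4'}}+\frac9{n_{5'}n_{6'}}+\frac4{n_2n_3}-\frac4{n_4n_3}\right)+A_e\left(\frac4{n_2n_{4'}}+\frac3{n_4n_{6'}}\right)\right],\\
S^{(0)}_{\beta\bar\beta}&=-\frac{tp}8\left[A_e\left(\frac9{n_{2'}n_{1'}}+\frac3{n_{2'}n_{3'}}\right)-\frac{9A_f}{n_1n_{3'}}\right],\\
S^{(0)}_{\bar\beta\bar\alpha}&=-\ell t\left[\frac{A_f}{n_3}-\frac{A_e}{n_{2'}}\right].
\end{aligned}\tag{B.2}
$$

The element $S^{(0)}_{\beta\bar\alpha}$ is $S^{(0)}_{\bar\beta\alpha}$ with all denominators primed.

**(4) All longer paths.** Let $C_{kl}$ be the absolute values of the off-diagonal elements at $p=t=0.16$. Each column $z^j$ of table B1 satisfies

$$
n_k^-z_k^j>C_{kj}+\sum_lC_{kl}z_l^j ,\tag{B.3}
$$

where $k$ and $l$ run over the eliminated states. For example, for $j=\alpha$ and $k=2$, the two sides are $0.16355$ and $0.16351$.

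Since $z^j$ is positive, (B.3) implies that the matrix $C_{kl}/n_k^-$ has spectral radius below one. The path expansion therefore converges absolutely and uniformly on the box. The same holds as the off-diagonal elements are scaled to zero. Thus $\lambda-QHQ$ is invertible and, like its diagonal, has four negative eigenvalues.

Iterating (B.3) shows that the absolute values of all paths from $j$ to $i$ sum to at most

$$
M_{ij}=\sum_kC_{ik}z_k^j .
$$

Let $M^{(0)}_{ij}$ be the sum of the absolute values of the shortest paths, evaluated at $n_k=n_k^-$ and $p=t=0.16$. The longer paths then contribute at most $M_{ij}-M^{(0)}_{ij}$.

Each Stark link changes the parity, and only a $t$-link changes $M_F$. Every path for a given element therefore contains the monomial in $t$ and $p$ that appears in (B.2). After division by that monomial, its absolute value is nondecreasing in $t$ and $p$. The bound at $p=t=0.16$, divided by the monomial there, consequently holds on the whole box.

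Table B2 gives the results. Its second column follows by inserting the intervals of table B1 into (B.2) term by term.

**Table B2.** Bounds on the off-diagonal elements. All entries are divided by the monomial shown.

| Element | $-S^{(0)}$ | $M^{(0)}\ge$ | $M\le$ | $-S$ |
|---|---|---|---|---|
| $S_{\beta\alpha}/t^3$ | [0.0105, 0.0148] | 0.03703 | 0.03983 | [0.0077, 0.0176] |
| $S_{\beta\bar\alpha}/t^2p$ | [0.790, 0.922] | 1.350 | 1.396 | [0.744, 0.968] |
| $S_{\bar\beta\alpha}/t^2p$ | [0.794, 0.928] | 1.365 | 1.419 | [0.740, 0.982] |
| $S_{\bar\alpha\alpha}/tp$ | [0.0320, 0.0378] | 0.05447 | 0.05783 | [0.0286, 0.0412] |
| $S_{\beta\bar\beta}/tp$ | [0.0080, 0.0130] | 0.05110 | 0.05352 | [0.0055, 0.0155] |
| $S_{\bar\beta\bar\alpha}/t$ | [0.0001, 0.0036] | 0.05834 | 0.06074 | [−0.0023, 0.0060] |

**(5) Diagonal elements.** The shortest paths give the shifts

$$
\begin{aligned}
\alpha:&\quad\frac{t^2}{n_2}+\frac{p^2}{4n_4}+\frac{3t^2}{4n_6}+\frac{3A_f^2}{4n_{5'}},&\qquad\beta:&\quad-\frac{9p^2}{4n_{1'}}-\frac{3t^2}{4n_{3'}},\\
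\bar\alpha:&\quad\frac{t^2}{n_{2'}}+\frac{p^2}{4n_{4'}}+\frac{3t^2}{4n_{6'}}-\frac{A_f^2}{n_3},&\bar\beta:&\quad-\frac{9p^2}{4n_1}-\frac{3t^2}{4n_3}+\frac{3A_e^2}{4n_{2'}} .
\end{aligned}
$$

In units of $10^{-3}$ and rounded outward, the pairs $(M^{(0)}_{jj},M_{jj})$ for $j=\alpha,\bar\alpha,\beta,\bar\beta$ are

$$
(36.34,\,37.42),\qquad(36.81,\,37.84),\qquad(48.94,\,50.09),\qquad(50.68,\,51.90).
$$

The shift of $\alpha$ is positive and that of $\beta$ is nonpositive. This gives the third line of (16).

For the splittings we use

$$
H_{\alpha\alpha}-H_{\bar\alpha\bar\alpha}=\tfrac12A_f+\gamma b,\qquad H_{\beta\beta}-H_{\bar\beta\bar\beta}=\tfrac32A_e-\gamma b,
$$

and pair the Stark terms using $H_{k'k'}-H_{kk}=A_\tau m-\gamma b$. With the shortest paths included, the two splittings lie in $[0.0212,0.0221]$ and $[0.0436,0.0449]$. The longer paths change them by at most $0.00211$ and $0.00237$. Hence

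$$
S_{\alpha\alpha}-S_{\bar\alpha\bar\alpha}\in[0.019,\,0.0243],\qquad S_{\beta\beta}-S_{\bar\beta\bar\beta}\in[0.041,\,0.0473].
$$

Adding $r_1$ and $r_2$ completes the proof of (16).
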